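\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Lav}{\mathscr{L}}
\newcommand{\Dc}{\mathscr{D}}

\title{A short justification of the Whitham modulation theory\\ for equations of NLS type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic travelling waves of nonlinear Schr\"odinger equations with a general nonlinearity. Clarke and Marangell proved that the characteristic equation of the Whitham modulation system is equivalent to the quartic normal form of Leisman, Bronski, Johnson and Marangell for the spectrum near the origin. We give a short proof of this theorem. In the parameters of the profile equation, the symbol of the Whitham system is a symmetric $4\times4$ matrix, and the $2\times2$ pencil of the normal form is a multiple of one of its Schur complements. We also show directly that the four Floquet boundary conditions of the linearized problem reduce to the four modulation equations. The resulting criterion for modulational instability is therefore obtained without quoting any earlier spectral expansion.
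\end{abstract}

\section{Introduction}

The subject of this paper is the long-wave stability of periodic travelling waves of
\begin{equation}\label{eq:nls}
i\psi_t=\psi_{xx}+\zeta f(|\psi|^2)\psi ,
\end{equation}
where $\zeta\in\R$ and $f$ is real and of class $C^1$ on $(0,\infty)$. Such equations model wave envelopes in optics, fluids and plasmas \cite{SS1999}. In the cubic case, the stability of periodic waves has been studied by perturbation methods \cite{Rowlands1974,GH2007} and by means of integrability \cite{BDN2011,DS2017}.

For general $f$ there are two ways to test for modulational instability. One can expand the spectrum of the linearized operator near the origin. Leisman et al.\ \cite{LBJM2019} did this by perturbing Jordan chains, and obtained a normal form which is the determinant of an explicit $2\times2$ quadratic pencil. Alternatively, one can ask whether Whitham's formally derived modulation equations \cite{Whi1999} have a complex characteristic. The two tests are known to agree for viscous conservation laws \cite{OZ2003,Serre2005}, for generalized Korteweg--de Vries equations \cite{JZ2010}, and for a class of Hamiltonian systems containing the hydrodynamic form of \eqref{eq:nls} \cite{BGNR2014}. Clarke and Marangell \cite[Theorem 3]{CM2020} proved that for \eqref{eq:nls} the two tests lead to the same quartic. Their proof eliminates one of Whitham's parameters by the implicit function theorem, splits into two cases, and evaluates the resulting determinants with the help of six appendices.

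The closest later work is that of Audiard and Rodrigues \cite{AR2022}, who treat a larger class of Schr\"odinger equations, in any dimension. They write the modulation system in terms of the Hessian of an action integral, as was done for systems of Korteweg type in \cite{BGNR2013}, and they show that the determinant of its symbol is the leading part of the Evans function. Since \cite{AR2022} and \cite{LBJM2019} describe the same four eigenvalues, together they give an indirect route to the theorem of Clarke and Marangell, by way of two separate spectral analyses.

Our proof of that theorem, stated here as Theorem~\ref{th:main}, needs neither analysis and has no cases. It has two steps. We first write the Whitham equations in the parameters of the profile equation, where the dispersion relations are already solved (Proposition~\ref{prop:whitham}). We then observe that the pencil of \cite{LBJM2019} is, up to a scalar factor, a Schur complement of the symbol of this system (Lemma~\ref{lem:schur}). To make the spectral meaning of the quartic self-contained as well, we give a one-page proof of the Evans function expansion (Theorem~\ref{th:evans}).

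Up to a change of parameters, the form of the system in Proposition~\ref{prop:whitham} and the expansion \eqref{eq:evans} are due to Audiard and Rodrigues. The use of parameter derivatives and conservation laws to expand an Evans function goes back to \cite{OZ2003,Serre2005}; our shortening comes from a choice of coordinates in which no determinant has to be manipulated. Schur's formula also appears in \cite{CM2020}, applied to a different matrix, and the case $\mu=0$ of \eqref{eq:schur} is in \cite{LBJM2019}. We have not found the matrix identity of Lemma~\ref{lem:schur} in the literature.

Section~\ref{sec:linear} introduces the waves and the normal form and contains the linear theory. Section~\ref{sec:whitham} sets up the modulation equations, and Section~\ref{sec:applied} proves the main theorem. Section~\ref{sec:discussion} lists some remaining questions. Appendix~\ref{app:d0} corrects a sign in the way one entry of the normal form is printed in \cite{CM2020}.

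\section{Modulational stability from the linear theory}\label{sec:linear}

Let $F'=f$. For $\psi=re^{i\vartheta}$ with $r>0$, equation \eqref{eq:nls} reads
\begin{equation}\label{eq:polar}
(r^2)_t=2j_x,\qquad \vartheta_t=\vartheta_x^2-\frac{r_{xx}}{r}-\zeta f(r^2),\qquad\text{where } j=r^2\vartheta_x .
\end{equation}
Multiplying the first equation by $\vartheta_x$ and subtracting $(r^2)_x$ times the second gives the conservation of momentum,
\begin{equation}\label{eq:momentum}
j_t=2\Pi_x,\qquad \Pi=\tfrac12\big(r^2\vartheta_t+r_x^2+r^2\vartheta_x^2+\zeta F(r^2)\big).
\end{equation}
Up to translation and phase rotation, the travelling waves are
\begin{equation}\label{eq:wave}
r=A(y),\qquad \vartheta=S(y)+\frac{c}{2}x+\Big(\omega+\frac{c^2}{4}\Big)t,\qquad y=x+ct,
\end{equation}
where
\begin{equation}\label{eq:profile}
S_y=\frac{\kappa}{A^2},\qquad A_y^2=P(A):=2E-\omega A^2-\frac{\kappa^2}{A^2}-\zeta F(A^2).
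\end{equation}
Their parameters are $q=(E,\kappa,\omega,c)$, and $A$ and $S$ do not depend on $c$. On such a wave,
\begin{equation}\label{eq:fluxes}
j=\kappa+\tfrac12cA^2,\qquad \Pi=E+c\kappa+\tfrac14c^2A^2 .
\end{equation}

\begin{definition}[\cite{LBJM2019}]
The domain $\Omega$ consists of those $(E,\kappa,\omega,\zeta)$ with $\kappa>0$ for which $P$ is positive between two simple zeros $0<a_-<a_+$.
\end{definition}

We work in $\Omega$ throughout, with the normalization $A(0)=a_-$, $S(0)=0$. Then $A$ has a period $T>0$, and $A_{yy}(0)=\frac12P'(a_-)>0$. Put
\[
\eta=S(T),\qquad M=\int_0^TA^2\,dy,\qquad K=\int_0^TA_y^2\,dy=2\int_{a_-}^{a_+}\sqrt{P(A)}\,dA .
\]
The profiles and these quantities are $C^1$ in the parameters. Differentiating the last integral gives
\begin{equation}\label{eq:dK}
K_E=T,\qquad K_\kappa=-\eta,\qquad K_\omega=-\tfrac12M,
\end{equation}
and hence
\begin{equation}\label{eq:maxwell}
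\eta_E=-T_\kappa,\qquad M_E=-2T_\omega,\qquad M_\kappa=2\eta_\omega .
\end{equation}

Both the linear theory and the Whitham theory will be expressed through
\[
\bK=\begin{pmatrix}
K_{EE}&K_{E\kappa}&K_{E\omega}&0\\
K_{E\kappa}&K_{\kappa\kappa}&K_{\kappa\omega}&-T/2\\
K_{E\omega}&K_{\kappa\omega}&K_{\omega\omega}&0\\
0&-T/2&0&-M/4
\end{pmatrix},\qquad
\bC=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&\kappa\end{pmatrix},
\]
and the quartic
\[
\Delta(\lambda,\mu)=\det(\lambda\bK+i\mu T\bC).
\]
Note that $\det\bC=1$. If a dot denotes the derivative in a direction $\dot q=(\dot E,\dot\kappa,\dot\omega,\dot c)$, then by \eqref{eq:dK}
\begin{equation}\label{eq:rows}
\bK\dot q=-\begin{pmatrix}-\dot T\\ \dot\eta+\frac12T\dot c\\ \frac12\dot M\\ \frac12T\dot\kappa+\frac14M\dot c\end{pmatrix},\qquad
\bC\dot q=\begin{pmatrix}\dot c\\ \dot\omega\\ \dot\kappa\\ \dot E+\kappa\dot c\end{pmatrix}.
\end{equation}

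We next recall the normal form. With $\{T,\eta\}_{u,v}=T_u\eta_v-T_v\eta_u$, let
\[
\sigma=\{T,\eta\}_{E,\kappa},\quad \gamma=\{T,\eta\}_{\kappa,\omega},\quad \rho=\{T,\eta\}_{\omega,E},\quad \tau=\tfrac12TT_\kappa,\quad \nu=-\tfrac12TT_E .
\]
The genericity conditions of \cite{LBJM2019,CM2020} are $\sigma\ne0$ and $D\neq0$, where $D=4\det\bK$. (To obtain their matrix from $\bK$, exchange the first two indices and multiply the last row and column by $-2$.)

\begin{definition}[\cite{LBJM2019}; see {\cite[Theorem 2 and Appendix A]{CM2020}}]\label{def:nf}
The normal form is the equation $\det\bQ(\lambda,\mu)=0$, where
\[
\bQ(\lambda,\mu)=\lambda^2\begin{pmatrix}a_2&b_2\\b_2&d_2\end{pmatrix}
+\lambda\mu\begin{pmatrix}a_1&b_1\\b_1&d_1\end{pmatrix}
+\mu^2\begin{pmatrix}a_0&b_0\\b_0&d_0\end{pmatrix}
\]
and
\begin{align*}
a_2&=-\tfrac12\sigma(\gamma M_E+\rho M_\kappa+\sigma M_\omega),& a_1&=2i\sigma\rho T,& a_0&=2\sigma\nu T,\\
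b_2&=-\tfrac12\sigma\rho T,& b_1&=i\sigma T(\nu+\gamma),& b_0&=2\sigma\tau T,\\
d_2&=-\tfrac12\sigma(\nu T+\tfrac12\sigma M),& d_1&=i\sigma T(2\tau+\sigma\kappa),& d_0&=\sigma T^2\eta_\kappa .
\end{align*}
\end{definition}

Here $d_0$ is written in the form that the proof in \cite{CM2020} uses; see Appendix~\ref{app:d0}. The proof of Theorem~\ref{th:main} relies on nothing in this section beyond this point. The remainder shows that $\Delta$ governs the spectrum.

By Galilean invariance, the linearization in the frame of the wave does not depend on $c$, so we linearize \eqref{eq:polar} about a wave with $c=0$. This gives $w_t=\Lop w$ for $w=(\delta r,\delta\vartheta)$. In the variables $(\delta r,A\,\delta\vartheta)$, $\Lop$ is the operator of \cite{LBJM2019}. The equation $\Lop w=\lambda w$ is a pair of second order equations with $T$-periodic coefficients, which can be solved for $w_{yy}$. Let $\mathcal M(\lambda)$ be the monodromy map $w\mapsto w(\cdot+T)$ on its four-dimensional solution space. By Floquet theory \cite{Gardner1993}, $\lambda$ is in the $L^2(\R)$ spectrum of $\Lop$ exactly when the entire function
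\[
\mathcal E(\lambda,\mu)=\det\big(\mathcal M(\lambda)-e^{i\mu T}I\big)
\]
vanishes for some real $\mu$.

\begin{theorem}[cf.\ \cite{AR2022}]\label{th:evans}
For small $\lambda\ne0$, the map $\mathcal M(\lambda)$ has matrix $I-\lambda\bC^{-1}\bK+O(\lambda^2)$ in a suitable basis. Consequently
\begin{equation}\label{eq:evans}
\mathcal E(\lambda,\mu)=\Delta(\lambda,\mu)+O\big((|\lambda|+|\mu|)^5\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\dot q\in\C^4$. Dots are extended complex-linearly and taken at fixed $y$, and all error terms below are linear in $\dot q$. Differentiating the family \eqref{eq:wave} at $c=0$ gives the solution $w_1+tw_0$ of $w_t=\Lop w$, where
\[
w_0=(\dot cA_y,\ \dot cS_y+\dot\omega),\qquad w_1=(\dot A,\ \dot S+\tfrac12\dot cy).
\]
Thus $\Lop w_0=0$ and $\Lop w_1=w_0$, so that $(\Lop-\lambda)(w_0+\lambda w_1)=-\lambda^2w_1$. Let $w=(\delta r,\delta\vartheta)$ solve $\Lop w=\lambda w$ with the same Cauchy data at $y=0$ as $w_0+\lambda w_1$. By Gronwall's inequality,
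\begin{equation}\label{eq:approx}
e^{\lambda t}w=w_0+\lambda(w_1+tw_0)+O(\lambda^2)\qquad\text{in }C^1([0,T]\times[0,1]).
\end{equation}

Let $\delta j$ and $\delta\Pi$ be the linearizations of $j$ and $\Pi$, applied to $e^{\lambda t}w$ and evaluated at $t=0$. The term $w_0$ in \eqref{eq:approx} is an infinitesimal translation and phase rotation, so it does not change the constants $j=\kappa$ and $\Pi=E$. The effect of $w_1+tw_0$ is found by differentiating \eqref{eq:fluxes}. Hence
\begin{equation}\label{eq:dflux}
\delta j=\lambda\big(\dot\kappa+\tfrac12\dot cA^2\big)+O(\lambda^2),\qquad \delta\Pi=\lambda\big(\dot E+\kappa\dot c\big)+O(\lambda^2).
\end{equation}
The linearized conservation laws of mass and momentum hold exactly:
\begin{equation}\label{eq:lincons}
(\delta j)_y=\lambda A\,\delta r,\qquad (\delta\Pi)_y=\tfrac12\lambda\,\delta j .
\end{equation}

With $\alpha=A_{yy}(0)>0$ and $s=S_y(0)$, define $\ell(y)\in\C^4$ by
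\[
\ell_1=\frac{\delta r_y}{\alpha},\qquad \ell_2=\delta\vartheta-s\,\ell_1,\qquad \ell_3=\frac{\delta j}{\lambda}-\frac{a_-^2}{2}\,\ell_1,\qquad \ell_4=\frac{\delta\Pi}{\lambda}.
\]
By \eqref{eq:approx}, \eqref{eq:dflux} and \eqref{eq:rows}, we have $\ell(0)=\bC_\lambda\dot q$ with $\bC_\lambda=\bC+O(\lambda)$. This matrix is invertible for small $\lambda$, so $\dot q$ and $\ell(0)$ are both linear coordinates on the solution space.

Write $[h]=h(T)-h(0)$. Differentiating $[A_y]=0$, $[S]=\eta$ and $\int_0^TA^2\,dy=M$ with respect to the parameters gives
\[
[\dot A_y]=-\alpha\dot T,\qquad [\dot S]=\dot\eta-s\dot T,\qquad \int_0^T2A\dot A\,dy=\dot M-a_-^2\dot T .
\]
Since $w_0$ is periodic, \eqref{eq:approx} gives the first two of the following jumps. Integrating \eqref{eq:lincons} and using \eqref{eq:approx} and \eqref{eq:dflux} gives the last two. Up to $O(\lambda^2)$,
\begin{align*}
[\ell_1]&=-\lambda\dot T,\\
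[\ell_2]&=\lambda\big(\dot\eta-s\dot T+\tfrac12T\dot c\big)-s[\ell_1]=\lambda\big(\dot\eta+\tfrac12T\dot c\big),\\
[\ell_3]&=\int_0^TA\,\delta r\,dy-\tfrac12a_-^2[\ell_1]=\tfrac12\lambda\dot M,\\
[\ell_4]&=\tfrac12\int_0^T\delta j\,dy=\lambda\big(\tfrac12T\dot\kappa+\tfrac14M\dot c\big).
\end{align*}
By \eqref{eq:rows}, this says that $[\ell]=\big(-\lambda\bK+O(\lambda^2)\big)\dot q$.

Now $\ell(T)$ is the value of $\ell(0)$ for the solution $\mathcal M(\lambda)w$. In the coordinates $\dot q$, therefore,
\[
\mathcal M(\lambda)=\bC_\lambda^{-1}\big(\bC_\lambda-\lambda\bK+O(\lambda^2)\big)=I-\lambda\bC^{-1}\bK+O(\lambda^2).
\]
Subtracting $e^{i\mu T}I$, multiplying by $-\bC$ and taking determinants gives \eqref{eq:evans} for $\lambda\neq0$. The case $\lambda=0$ follows by continuity.
\end{proof}

\begin{corollary}[Modulational instability criterion]\label{cor:linear}
Let $D\ne0$, and let $s_1,\dots,s_4$ be the roots of $\Delta(\cdot,1)$. For small $\mu$, the zeros of $\mathcal E(\cdot,\mu)$ near the origin are $\lambda_m=s_m\mu+o(\mu)$, $m=1,\dots,4$. The wave is spectrally unstable if some $s_m$ has non-zero real part.
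\end{corollary}

\begin{proof}
Since $\mathcal E(\lambda,0)=\frac14D\lambda^4+O(\lambda^5)$, there are exactly four zeros near the origin. As $\mu\to0$, the function $s\mapsto\mu^{-4}\mathcal E(s\mu,\mu)$ tends to $\Delta(s,1)$ locally uniformly, so Hurwitz's theorem locates them. If $\operatorname{Re}s_m\neq0$, then $\operatorname{Re}\lambda_m>0$ for small real $\mu$ of the appropriate sign.
\end{proof}

\section{Whitham modulation theory}\label{sec:whitham}

We recall the modulation equations given by Whitham's variational method \cite{Whi1999}. Their derivation is formal and serves only to define them. The system \eqref{eq:polar} has the Lagrangian
\[
L=\tfrac12\big(r_x^2+r^2\vartheta_x^2-r^2\vartheta_t-\zeta F(r^2)\big).
\]
A wavetrain is written as $r=R(\theta)$, $\vartheta=\tilde\theta+\Phi(\theta)$, with $R$ and $\Phi$ of period one. Its wavenumbers and frequencies are
\[
k=\theta_x,\qquad n=\theta_t,\qquad \beta=\tilde\theta_x,\qquad g=\tilde\theta_t .
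\]
For the wave \eqref{eq:wave} we have $k=1/T$, $\beta=k\eta+c/2$, and
\begin{equation}\label{eq:comega}
c=\frac nk,\qquad \omega=g-c\beta+\frac{c^2}{4}.
\end{equation}
By \eqref{eq:profile}, $L=A_y^2-E+\kappa S_y$ on this wave. The averaged Lagrangian is therefore
\begin{equation}\label{eq:Lav}
\Lav=kK(E,\kappa,\omega)-E+\kappa\Big(\beta-\frac c2\Big).
\end{equation}
Following Whitham, we regard $\Lav$ as a function of the six variables $(k,n,\beta,g,E,\kappa)$, with $c$ and $\omega$ given by \eqref{eq:comega}. From now on $x$ and $t$ denote the slow variables. The Whitham equations consist of the dispersion relations $\Lav_E=\Lav_\kappa=0$, together with
\begin{equation}\label{eq:whitham}
k_t=n_x,\qquad \beta_t=g_x,\qquad \partial_t\Lav_g+\partial_x\Lav_\beta=0,\qquad \partial_t\Lav_n+\partial_x\Lav_k=0 .
\end{equation}

\begin{remark}\label{rem:dictionary}
These are the equations of \cite[Section 3]{CM2020}. The wavenumber used there is $2\pi k$, and the other variables are
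\[
\omega_*=-2\pi n,\qquad \gamma_*=-g,\qquad U=-c,\qquad B=8\pi k\kappa,\qquad H=4E-4\kappa(\beta-c/2).
\]
With these substitutions, the averaged Lagrangian of that paper is $4\Lav$. Replacing $(H,B)$ by $(E,\kappa)$ is an invertible change of variables at fixed $(k,n,\beta,g)$. It preserves the dispersion relations and, where they hold, the other four partial derivatives of $\Lav$.
\end{remark}

A system $\mathbf A q_t+\mathbf a q_x=0$ has characteristic equation $\det(\mathbf Ax'-\mathbf at')=0$, and its characteristic speeds are the ratios $x'/t'$. A change of unknowns, or an invertible recombination of the equations, multiplies this determinant by a non-zero factor. We may therefore use any coordinates on the manifold defined by the dispersion relations.

\subsection{Whitham theory applied to NLS}\label{sec:applied}

\begin{proposition}\label{prop:whitham}
The solutions of the dispersion relations are parametrized by $q=(E,\kappa,\omega,c)$. With $\Dc=\partial_t-c\,\partial_x$, an invertible recombination turns \eqref{eq:whitham} into
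\begin{equation}\label{eq:system}
\bK\,\Dc q+T\bC\,q_x=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $b=\beta-c/2$. By \eqref{eq:dK}, $\Lav_E=kT-1$ and $\Lav_\kappa=b-k\eta$. The dispersion relations thus say that $k=1/T$ and $b=k\eta$, and together with \eqref{eq:comega} they express $(k,n,\beta,g)$ in terms of $q$. Since $\partial\omega/\partial c=-b$ in \eqref{eq:comega}, the remaining derivatives are
\[
\Lav_g=-\tfrac12kM,\qquad \Lav_\beta=\kappa+\tfrac12ckM,\qquad \Lav_n=\tfrac12k(M\eta-\kappa T^2),\qquad \Lav_k=K-c\Lav_n .
\]
The first equation in \eqref{eq:whitham} is $k_t=(ck)_x$, and it implies $(kZ)_t-(ckZ)_x=k\,\Dc Z$ for every function $Z$. Since $\beta=k\eta+c/2$ and $g=ck\eta+\omega+c^2/4$, the first three equations become
\begin{equation}\label{eq:three}
\Dc T=-Tc_x,\qquad \Dc\eta+\tfrac12T\,\Dc c=T\omega_x,\qquad \tfrac12\Dc M=T\kappa_x .
\end{equation}
The fourth becomes
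\[
\frac1{2T}\,\Dc(M\eta-\kappa T^2)+TE_x-\eta\kappa_x-\tfrac12M\omega_x=0 .
\]
Expand the first term and substitute for $\Dc T$, $\Dc\eta$ and $\Dc M$ from \eqref{eq:three}. The terms in $\kappa_x$ and $\omega_x$ cancel, leaving
\begin{equation}\label{eq:fourth}
\tfrac12T\,\Dc\kappa+\tfrac14M\,\Dc c=T(E_x+\kappa c_x).
\end{equation}
By \eqref{eq:rows}, equations \eqref{eq:three} and \eqref{eq:fourth} are the four rows of \eqref{eq:system}. At each step we only rescaled an equation or added multiples of earlier ones to it.
\end{proof}

It remains to find the normal form inside the symbol of \eqref{eq:system}. Put $z=i\mu T$. By \eqref{eq:dK},
\[
\lambda\bK+z\bC=\begin{pmatrix}\lambda\bG&\bN\\ \bN^{\mathsf T}&\bR\end{pmatrix},
\]
where
\[
\bG=\begin{pmatrix}T_E&T_\kappa\\T_\kappa&-\eta_\kappa\end{pmatrix},\qquad
\bN=\begin{pmatrix}T_\omega\lambda&z\\ z-\eta_\omega\lambda&-\frac12T\lambda\end{pmatrix},\qquad
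\bR=\begin{pmatrix}-\frac12M_\omega\lambda&0\\0&\kappa z-\frac14M\lambda\end{pmatrix}.
\]

\begin{lemma}\label{lem:schur}
If $\sigma\ne0$, then $\bQ=\sigma^2\big(\lambda\bR-\bN^{\mathsf T}\bG^{-1}\bN\big)$, and
\begin{equation}\label{eq:schur}
\det\bQ(\lambda,\mu)=-\sigma^3\Delta(\lambda,\mu).
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta_E=-T_\kappa$, we have $\det\bG=-\sigma$ and $\rho=-(T_\omega T_\kappa+T_E\eta_\omega)$. Hence
\[
\sigma\bG^{-1}\bN=\begin{pmatrix}\eta_\kappa&T_\kappa\\T_\kappa&-T_E\end{pmatrix}\bN
=\begin{pmatrix}T_\kappa z-\gamma\lambda&\eta_\kappa z-\tau\lambda\\-T_Ez-\rho\lambda&T_\kappa z-\nu\lambda\end{pmatrix}.
\]
Multiply on the left by $\bN^{\mathsf T}$ and subtract from $\sigma\lambda\bR$. The result is symmetric, with entries
\begin{align*}
(1,1):&\quad \big(\gamma T_\omega-\rho\eta_\omega-\tfrac12\sigma M_\omega\big)\lambda^2+2\rho\,\lambda z+T_Ez^2,\\
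(1,2):&\quad -\tfrac12\rho T\lambda^2+(\nu+\gamma)\lambda z-T_\kappa z^2,\\
(2,2):&\quad -\tfrac12\big(\nu T+\tfrac12\sigma M\big)\lambda^2+(2\tau+\sigma\kappa)\lambda z-\eta_\kappa z^2 .
\end{align*}
Substituting $z=i\mu T$, and $T_\omega=-\frac12M_E$, $\eta_\omega=\frac12M_\kappa$ from \eqref{eq:maxwell}, we recognize the entries of $\bQ/\sigma$ in Definition~\ref{def:nf}. For $\lambda\neq0$, Schur's determinant formula now gives
\[
\Delta=\det(\lambda\bG)\,\det\big(\bR-\lambda^{-1}\bN^{\mathsf T}\bG^{-1}\bN\big)=-\sigma\det(\sigma^{-2}\bQ).
\]
Both sides of \eqref{eq:schur} are polynomials, so the identity holds for all $\lambda$.
\end{proof}

We can now prove the theorem of Clarke and Marangell.

\begin{theorem}\label{th:main}
Let $(E,\kappa,\omega,\zeta)\in\Omega$, $c\in\R$ and $\sigma\ne0$. Under the change of variables
\[
\lambda=x'+ct',\qquad \mu=it',
\]
the characteristic determinant of the Whitham system \eqref{eq:system} equals $-\sigma^{-3}\det\bQ(\lambda,\mu)$. Thus the equation for the characteristics of the Whitham modulation equations is equivalent to the normal form for the spectrum at the origin.
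\end{theorem}

\begin{proof}
By Proposition~\ref{prop:whitham}, the system is $\bK q_t+(T\bC-c\bK)q_x=0$. Its characteristic determinant is
\[
\det\big((x'+ct')\bK-t'T\bC\big)=\Delta(\lambda,\mu),
\]
and Lemma~\ref{lem:schur} completes the proof.
\end{proof}

\begin{remark}
Since $U=-c$, this is the change of variables in \cite[Theorem 3]{CM2020}. The hypothesis $T\neq0$ made there is automatic in $\Omega$, and the other hypotheses are not needed for the identity. The condition $D\ne0$ says that \eqref{eq:system} can be solved for $q_t$, so that there are four finite characteristic speeds.
\end{remark}

\begin{corollary}
Suppose that $\sigma\neq0$ and $D\neq0$, and let $V_1,\dots,V_4$ be the characteristic speeds of the Whitham system. The roots of the normal form are $\lambda=-i(V_m+c)\mu$, and the spectrum of $\Lop$ near the origin, for small Floquet exponent $\mu$, consists of
\[
\lambda_m(\mu)=-i(V_m+c)\mu+o(\mu),\qquad m=1,\dots,4 .
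\]
In particular, for real $\mu\neq0$, the normal form has a root off the imaginary axis if and only if some $V_m$ is not real. In that case the wave is modulationally unstable.
\end{corollary}

\begin{proof}
Taking $t'=-i\mu$ and $x'=V_mt'$ in Theorem~\ref{th:main} gives the roots. By \eqref{eq:schur} they are also the roots of $\Delta$, so Corollary~\ref{cor:linear} applies with $s_m=-i(V_m+c)$. Finally, $\operatorname{Re}s_m=\operatorname{Im}V_m$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The Whitham system and the spectral problem are both governed by the pair $(\bK,\bC)$. Solved for the space derivative, \eqref{eq:system} reads $Tq_x=-\bC^{-1}\bK\,\Dc q$. It predicts that a disturbance with growth rate $\lambda$ in the frame of the wave is multiplied over one period by $I-\lambda\bC^{-1}\bK+O(\lambda^2)$, and Theorem~\ref{th:evans} confirms this. The quadratic pencil of \cite{LBJM2019} is what remains after $E$ and $\kappa$ are eliminated from the symbol. The condition $\sigma\neq0$ is needed only for that elimination: if $\sigma=0$ then $\bQ$ vanishes identically, while Theorem~\ref{th:evans} and Proposition~\ref{prop:whitham} still hold.

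Several questions are not settled by the argument above. When characteristic speeds are real and coincide, the first order expansion does not decide whether the spectrum leaves the imaginary axis; for the modulation theory near such points, see \cite{BR2020}. Our use of polar coordinates excludes waves that pass through zero. We have also not considered transverse perturbations, which are treated in \cite{LBJM2019,AR2022}. Finally, the proof of Theorem~\ref{th:evans} uses one phase condition and one conservation law for each symmetry. It would be interesting to carry it over to the coupled systems proposed in \cite{CM2020}, whose profile equations need not be integrable.

\appendix
\section{Poisson brackets from the linear theory}\label{app:d0}

The entry $d_0$ can also be expressed through the bracket $\xi=\{T,\eta\}_{\kappa,\zeta}$. The scaling $(E,\kappa,\omega,\zeta)\mapsto(h^2E,h\kappa,h^2\omega,h^2\zeta)$, $h>0$, multiplies $P$ by $h^2$. It therefore divides $T$ by $h$ and leaves $\eta$ unchanged. Euler's relations are
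\[
2ET_E+\kappa T_\kappa+2\omega T_\omega+2\zeta T_\zeta=-T,\qquad
2E\eta_E+\kappa\eta_\kappa+2\omega\eta_\omega+2\zeta\eta_\zeta=0 .
\]
Subtracting $\eta_\kappa$ times the first from $T_\kappa$ times the second gives $T\eta_\kappa=2(\omega\gamma+\zeta\xi-E\sigma)$. Hence
\[
d_0=\sigma T^2\eta_\kappa=2\sigma T(\omega\gamma+\zeta\xi-E\sigma).
\]
Appendix~A of the arXiv version of \cite{CM2020} prints $-\zeta\xi$ in place of $+\zeta\xi$, which corresponds to taking the bracket $\xi$ in the opposite order. The expression for $d_0$ that is obtained in Appendix~C of that paper, and used in its proof, is $\sigma T^2\eta_\kappa$ written in Whitham's parameters. Theorem~\ref{th:evans} and Lemma~\ref{lem:schur} show independently that, with this value, $\det\bQ$ describes the spectrum.

\end{document}
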